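\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large {\bf An Elementary Approach to Quantum Galois Theory}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum Galois theorem of Dong, Jiao and Xu is proved from the basic properties of vertex operators. The degree formula is obtained from one commutator relation and a dimension count, in place of modular invariance. The Galois correspondence and the criterion for normality are derived from Dedekind's lemma. The proof applies to every simple vertex operator algebra whose character converges.
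\end{abstract}

\section{Introduction}

Classical Galois theory rests on two facts: distinct homomorphisms of fields are linearly independent, and a field has degree $o(G)$ over the fixed field of a finite group $G$. The purpose of this paper is to prove both facts directly for vertex operator algebras, and so to obtain a short proof of the main theorem of Dong, Jiao and Xu \cite[Theorem 6.10]{DJX}.

Let $V$ be a simple vertex operator algebra and $G$ a finite group of automorphisms. The degree of $V$ over a subalgebra $U$ is the quantum dimension $[V:U]=\lim_{q\to1^-}\ch_qV/\ch_qU$. The theorem says that $H\mapsto V^H$ is a bijection from the subgroups of $G$ to the subalgebras containing $V^G$, that $[V:V^H]=o(H)$ and $[V^H:V^G]=[G:H]$, and that $V^H$ is Galois over $V^G$ exactly when $H$ is normal, the Galois group then being $G/H$. In \cite{DJX} it is assumed that $V$ is rational, $C_2$-cofinite and $g$-rational for all $g\in G$, and that all irreducible $g$-twisted modules other than $V$ have positive conformal weight.

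The original proof draws on several theories. The bijection is quoted from \cite{DM1}, \cite{HMT}. Normality is treated with the Schur-Weyl duality of \cite{DLM1} and a Hopf algebra argument. The degrees come from the modular invariance of twisted trace functions \cite{Z}, \cite{DLM2}, which is the deepest ingredient and the source of the hypotheses. Dong, Ren and Yang \cite{DRY} later obtained the duality from the Jacobson density theorem, while still following \cite{HMT}, \cite{DM2} for the surjectivity of the correspondence. The other computations of the degree known to us, such as \cite{DRX}, also use modular invariance.

The degree formula only requires that the eigenspaces of an automorphism $g$ have asymptotically the same size. In a graded commutative domain one can see this by multiplying by an eigenvector, since that map is injective and shifts degrees by a bounded amount (compare \cite{Ho}). A vertex operator shifts weights without bound, so we use a finite sum of modes $B$ instead. By polynomial interpolation, $B$ can be chosen to permute the eigenspaces and to satisfy
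$$[B,Y(u,z_s)]=\mathrm{id}$$
at $j$ prescribed points $z_1,\dots,z_j$. This relation produces $j$ independent copies of $\ker B$. So the kernel takes up at most $1/j$ of $V$ in the limit, and $j$ is arbitrary. No twisted modules, Zhu algebras or modular transformations occur. Of the hypotheses above we keep only the simplicity of $V$ and the convergence of $\ch_qV$, which is needed to define the degree.

The rest of the theorem follows from Dedekind's lemma, as in Artin's treatment of fields \cite{A}. We use neither the duality nor the representation theory of $G$.

The two lemmas of Section 2 are known \cite{DM1}, \cite{DLM1}, \cite{LL}. We use them in the form given in \cite{DRY} and include their short proofs. Linear independence of automorphisms was recently proved for condensable algebras in modular tensor categories in \cite{DNRX}. Pairs of vectors with the vacuum as a product, inserted at many points, are used by Riesen \cite{R} to study $C_2$-quotients of orbifolds. We have not found the estimate of Section 3 in the literature.

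Section 2 fixes the notation and proves the two lemmas. The degrees are computed in Section 3. Section 4 contains Dedekind's lemma and the main theorem, Theorem \ref{main}.

\section{Preliminary}

In this section we collect what is needed about vertex operators. Throughout the paper $V=\oplus_{n\in\Z}V_n$ is a simple vertex operator algebra over $\C$, and $G<\Aut(V)$ is finite. Thus $\dim V_n<\infty$, $V_n=0$ for $n\ll0$, and $V$ is irreducible under the modes $a_n$ of the operators $Y(a,z)=\sum_na_nz^{-n-1}$. Automorphisms fix the Virasoro element and so preserve weights.

\subsection{Basics}

The following facts can be found in \cite{FHL}, \cite{LL}. In components, the Jacobi identity reads
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom mi(a_{r+i}b)_{m+n-i}
=\sum_{i\ge0}(-1)^i\binom ri\big(a_{m+r-i}b_{n+i}-(-1)^rb_{n+r-i}a_{m+i}\big).
\end{equation}
It implies locality: $(w-z)^k[Y(a,z),Y(b,w)]=0$ for large $k$. For a polynomial $f(t)=\sum_m c_mt^m$ put $b(f)=\sum_mc_mb_m$. The case $r=0$ of (\ref{jacobi}) gives
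\begin{equation}\label{comm}
[b(f),Y(u,z)]=\sum_{i\ge0}\frac{f^{(i)}(z)}{i!}\,Y(b_iu,z).
\end{equation}

Let $\overline V=\prod_nV_n$. If $a^1,\dots,a^r,v\in V$ and $|z_1|>\dots>|z_r|>0$, then each weight component of $Y(a^1,z_1)\cdots Y(a^r,z_r)v$ converges absolutely, being the expansion of a rational function \cite[Section 3.5]{FHL}. The product is therefore an element of $\overline V$.

By a {\em mode sum} we mean a finite sum $\sum_ka^k_{n_k}$ with $a^k\in V$. It changes weights by a bounded amount, so it also acts on $\overline V$.

\subsection{Density}

\begin{lem}\label{density}
Let $T:V\to V$ be linear and let $F\subset V$ be a finite dimensional subspace. Then $T$ agrees on $F$ with a mode sum $\sum_ka^k_{n_k}$. If $T$ commutes with $G$, one can take all $a^k\in V^G$.
\end{lem}

\begin{proof}
An operator commuting with all modes preserves each $V_n$, so it has an eigenvalue and is a scalar by simplicity. By the Jacobson density theorem \cite[XVII, Theorem 3.2]{La}, $T$ agrees on $F$ with a polynomial in the modes. By induction on the length of a monomial, it remains to write each $a_pb_n$ as a mode sum on $F$. Choose $m$ with $a_{m+i}F=0$ for all $i\ge0$, and put $r=p-m$. On $F$, identity (\ref{jacobi}) expresses $a_pb_n$ as a mode sum plus a combination of the $a_{p-i}b_{n+i}$ with $i\ge1$. Since $b_nF=0$ for large $n$, descending induction on $n$ applies.

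If $T$ commutes with $G$, first enlarge $F$ to be $G$-stable. Then $T=gTg^{-1}=\sum_k(ga^k)_{n_k}$ on $F$, and we average over $g\in G$.
\end{proof}

\begin{lem}\label{inj}
The map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.
\end{lem}

\begin{proof}
Suppose $\sum_iY(a^i,z)b^i=0$ with the $b^i$ linearly independent. For $c\in V$ and large $k$, locality gives $(w-z)^k\sum_iY(a^i,z)Y(c,w)b^i=0$. Multiplication by $w-z$ is injective on $V((z))((w))$, so the factor $(w-z)^k$ can be removed. Hence $\sum_iY(a^i,z)Tb^i=0$ for every mode sum $T$. By Lemma \ref{density} we may send any one $b^i$ to $\vac$ and the others to $0$. Then $Y(a^i,z)\vac=0$, so $a^i=0$.
\end{proof}

\section{Quantum Dimension}

In this section we show that the graded trace of a nontrivial automorphism is negligible compared with the character, and deduce the degree formula.

\subsection{Definition}

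For a graded subspace $W\subset V$ put
$$W_{\le n}=\bigoplus_{m\le n}W_m,\qquad \ch_qW=\sum_n(\dim W_n)q^n.$$
We omit the customary factor $q^{-c/24}$, which cancels in every ratio. From now on {\em we assume that $\ch_qV$ converges for $0<q<1$}.

\begin{de}[\cite{DJX}]
For subalgebras $U\subset W$ of $V$ containing the Virasoro element, the degree of $W$ over $U$ is
$$[W:U]=\qdim_UW=\lim_{q\to1^-}\frac{\ch_qW}{\ch_qU}.$$
\end{de}

\begin{rem}\label{conv}{\rm
The character converges whenever $V$ is $C_2$-cofinite \cite{Z}, \cite{DLM2}, and so under the hypotheses of \cite{DJX}. This fact does not depend on modular invariance. If a finite homogeneous set $E$ spans $V$ modulo $C_2(V)$, then $V$ is spanned by the vectors $a^1_{-n_1}\cdots a^r_{-n_r}\vac$ with $a^i\in E$ and $n_1>\dots>n_r\ge1$ \cite{GN}, \cite{Li}. Thus $\ch_qV\le\prod_{n\ge1}(1+\sum_{a\in E}q^{\wt a+n-1})<\infty$.}
\end{rem}

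\subsection{An Operator with Small Kernel}

Let $g\ne1$ be an automorphism of finite order, and write $V^\lambda=\{v\in V\mid gv=\lambda v\}$. Fix $\zeta\ne1$ with $V^\zeta\ne0$. Also fix an integer $j\ge1$, and put $z_s=1/s$ for $s=1,\dots,j$.

\begin{lem}\label{B}
There exist $u\in V$, a polynomial $w(z)\in V[z]$ and a mode sum $B$ such that $BV^\lambda\subset V^{\lambda/\zeta}$ for all $\lambda$, and
$$[B,Y(u,z)]=Y(w(z),z),\qquad w(z_1)=\dots=w(z_j)=\vac.$$
\end{lem}

\begin{proof}
If $L(-1)v=0$, then $Y(v,z)\vac=v=Y(\vac,z)v$, so $v\in\C\vac$ by Lemma \ref{inj}. Hence $L(-1)$ maps $V^\zeta$ injectively into itself, and $V^\zeta$ has vectors of arbitrarily large weight. Choose a homogeneous $u\ne0$ in $V^\zeta$ with $\wt u+\wt b\ge1$ for all homogeneous $b\ne0$ in $V$. By Lemma \ref{density},
$$\vac=\sum_kb^k_{n_k}u$$
for some $b^k\in V$. Taking the component of weight $0$ and eigenvalue $1$, we may assume that each $b^k$ is homogeneous and lies in $V^{1/\zeta}$, and that $n_k=\wt b^k+\wt u-1$. In particular $n_k\ge0$.

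Take $N$ larger than all $n_k$, with $b^k_iu=0$ for all $k$ and all $i\ge N$. The Chinese remainder theorem gives polynomials $f_k$ with
$$f_k(t)\equiv(t-z_s)^{n_k}\pmod{(t-z_s)^N},\qquad s=1,\dots,j.$$
Put $B=\sum_kb^k(f_k)$. It maps $V^\lambda$ to $V^{\lambda/\zeta}$. By (\ref{comm}) the commutator has the required form with
$$w(z)=\sum_k\sum_{i=0}^{N-1}\frac{f_k^{(i)}(z)}{i!}\,b^k_iu,$$
and $w(z_s)=\sum_kb^k_{n_k}u=\vac$.
\end{proof}

Choose $d\ge0$ such that $B$ changes weights by at most $d$ in either direction.

\begin{lem}\label{kernel}
Let $K=\ker B\cap V_{\le n}$, where $n\in\Z$. Then $j\dim K\le\dim V_{\le n+jd}$.
\end{lem}

\begin{proof}
For $v\in K$ and $S=\{s_1<\dots<s_r\}\subset\{1,\dots,j\}$ put
$$A_Sv=Y(u,z_{s_1})\cdots Y(u,z_{s_r})v\in\overline V,\qquad A_\emptyset v=v.$$
Apply $B$ to the product in formal variables, move it to the right by Lemma \ref{B}, and then substitute the numbers $z_s$. Since $Bv=0$ and $Y(\vac,z)=\mathrm{id}$, the result is
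$$BA_Sv=\sum_{s\in S}A_{S\setminus\{s\}}v.$$
Writing $A_i=A_{\{1,\dots,i\}}$, we obtain
\begin{equation}\label{chain}
B^iA_iv=i!\,v,\qquad B^{i+1}A_iv=0.
\end{equation}

Consider the linear map $K^{\oplus j}\to V_{\le n+jd}$ that sends $(v_1,\dots,v_j)$ to the part of $x=A_1v_1+\dots+A_jv_j$ of weight at most $n+jd$. Suppose a nonzero tuple is sent to $0$, and let $i$ be the largest index with $v_i\ne0$. Then $x$ has only components of weight greater than $n+jd$, so $B^ix$ has only components of weight greater than $n$. But (\ref{chain}) gives $B^ix=i!\,v_i$, a nonzero vector of $V_{\le n}$. This contradiction shows that the map is injective.
\end{proof}

\begin{ex}{\rm
Let $V$ be the rank one Heisenberg vertex operator algebra, with $[h(m),h(n)]=m\delta_{m+n,0}$, and let $g$ send $h$ to $-h$. One can take $u=h(-1)\vac$ and $B=h(1)$ for every $j$. The kernel of $B$ is spanned by the monomials not involving $h(-1)$, and its character is $(1-q)\ch_qV$.}
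\end{ex}

\subsection{The Degree Formula}

\begin{thm}\label{trace}
If $g\ne1$ is an automorphism of $V$ of finite order, then
$$\lim_{q\to1^-}\frac{\tr_Vgq^{L(0)}}{\ch_qV}=0.$$
\end{thm}

\begin{proof}
Let $\lambda$ run through the $o(g)$-th roots of unity. The operator $B$ maps $V^\lambda_{\le n}$ into $V^{\lambda/\zeta}_{\le n+d}$, so Lemma \ref{kernel} gives
$$\dim V^\lambda_{\le n}\le\dim V^{\lambda/\zeta}_{\le n+d}+\frac1j\dim V_{\le n+jd}.$$
Multiply by $(1-q)q^n$ and sum over $n\in\Z$. This yields
$$\ch_qV^\lambda\le q^{-d}\ch_qV^{\lambda/\zeta}+\frac{q^{-jd}}j\ch_qV.$$
Therefore
$$\delta_\lambda(q):=\frac{\ch_qV^\lambda-\ch_qV^{\lambda/\zeta}}{\ch_qV}\le q^{-d}-1+\frac{q^{-jd}}j.$$
The number $d$ depends on $j$ but not on $q$, so $\limsup_{q\to1^-}\delta_\lambda(q)\le1/j$. As $j$ is arbitrary, each upper limit is at most $0$. Since $\sum_\lambda\delta_\lambda(q)=0$, every $\delta_\lambda(q)$ tends to $0$. Finally, $\zeta\ne1$ and
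$$(1-\zeta)\frac{\tr_Vgq^{L(0)}}{\ch_qV}=\sum_\lambda\lambda\,\delta_\lambda(q),$$
which proves the theorem.
\end{proof}

\begin{coro}\label{degree}
For every subgroup $H$ of $G$, the degrees $[V:V^H]$ and $[V^H:V^G]$ exist and equal $o(H)$ and $[G:H]$ respectively.
\end{coro}

\begin{proof}
We have $\ch_qV^H=\frac1{o(H)}\sum_{h\in H}\tr_Vhq^{L(0)}$. By Theorem \ref{trace}, $\ch_qV^H/\ch_qV$ tends to $1/o(H)$. Apply this to $H$ and to $G$.
\end{proof}

\begin{rem}{\rm
Let $W_\chi$ be an irreducible $G$-module with character $\chi$, and let $V_\chi=\Hom_G(W_\chi,V)$. Inserting $\overline{\chi(g)}$ into the average over $G$ gives $\qdim_{V^G}V_\chi=\chi(1)$ in the same way. This is the formula found in the proof of \cite[Theorem 6.3]{DJX}.}
\end{rem}

\begin{rem}{\rm
Combined with modular invariance, Theorem \ref{trace} also proves a case of the positivity that is assumed in \cite{DJX}. This remark is not used later. Let $V$ be holomorphic and $C_2$-cofinite, and let $g$ have finite order. By \cite{DLM2} there is a unique irreducible $g$-twisted module, its lowest weight $\rho_g$ is rational, and its character at $\tau=iy$ is a nonzero constant times $\tr_Vgq^{L(0)-c/24}$ at $\tau=i/y$. So at $q=e^{-2\pi/y}$ the ratio in Theorem \ref{trace} is asymptotic to a nonzero multiple of $e^{-2\pi y(\rho_g-\rho_1)}$ as $y\to\infty$. Hence $\rho_g>\rho_1$ for $g\ne1$. M\"oller \cite{M} proved $\rho_g\ge\rho_1$ and conjectured the strict inequality.}
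\end{rem}

\section{Quantum Galois Theory}

In this section we prove Dedekind's lemma and then the main theorem. For a subalgebra $U$ of $V$, a {\em homomorphism} $\sigma:U\to V$ is a linear map with $\sigma\vac=\vac$ and $\sigma(a_nb)=(\sigma a)_n\sigma b$.

\begin{lem}\label{dedekind}
Distinct homomorphisms $U\to V$ are linearly independent.
\end{lem}

\begin{proof}
Let $\sum_{i=1}^mc_i\sigma_i=0$ be a shortest nontrivial relation. Then all $c_i\ne0$, and $m\ge2$. For $a,b\in U$, applying the relation to $Y(a,z)b$ and using Lemma \ref{inj} gives $\sum_ic_i\,\sigma_ia\otimes\sigma_ib=0$. Choose $a\in U$ and $\varphi\in V^*$ with $\varphi(\sigma_1a)\ne\varphi(\sigma_2a)$. Then
$$\sum_{i=2}^mc_i\big(\varphi(\sigma_ia)-\varphi(\sigma_1a)\big)\sigma_i=0$$
is a shorter nontrivial relation, a contradiction.
\end{proof}

\begin{prop}\label{inter}
Let $U$ be a subalgebra of $V$ containing $V^G$.

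(1) $U=V^H$, where $H=\{g\in G\mid g|_U=\mathrm{id}\}$.

(2) Every homomorphism $\sigma:U\to V$ that fixes $V^G$ pointwise is the restriction of an element of $G$.
\end{prop}

\begin{proof}
(1) Clearly $U\subset V^H$. Let $v\in V^H$, and let $\mu\in V^*$ vanish on $U$. It is enough to show that $\mu(v)=0$. For any $\varphi\in V^*$ the map
$$Tx=\sum_{g\in G}\varphi(gx)\,g^{-1}v$$
commutes with $G$. By Lemma \ref{density}, it acts on any given $x\in U$ as a sum of modes of $V^G\subset U$. So $Tx\in U$ and $\mu(Tx)=0$. Since $\varphi$ and $x$ are arbitrary,
$$\sum_{g\in G}\mu(g^{-1}v)\,g|_U=0.$$
When equal homomorphisms are collected, the inclusion $U\to V$ has coefficient $\sum_{h\in H}\mu(h^{-1}v)=o(H)\mu(v)$. This is zero by Lemma \ref{dedekind}.

(2) Let $e=\sum_{g\in G}g$ and $x\in U$. By Lemma \ref{density}, $e$ acts on $x$ and $\sigma x$ as one and the same sum of modes of $V^G$. These modes commute with $\sigma$, and $ex\in V^G$, so $e\sigma x=\sigma ex=ex$. That is,
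$$\sum_{g\in G}g\sigma=\sum_{g\in G}g|_U.$$
The homomorphism $\sigma$ occurs on the left with a positive coefficient. By Lemma \ref{dedekind} it also occurs on the right.
\end{proof}

\begin{de}[\cite{DJX}]\label{galois}
Let $U\subset W$ be vertex operator algebras sharing a Virasoro element. The group $\Gal(W/U)$ consists of the automorphisms of $W$ that fix $U$ pointwise. The extension is Galois if $U=W^\Gamma$ and $[W:U]\le o(\Gamma)$ for some finite $\Gamma<\Aut(W)$.
\end{de}

By Remark \ref{conv}, the next theorem contains \cite[Theorem 6.10]{DJX}.

\begin{thm}\label{main}
Let $V$ be a simple vertex operator algebra whose character converges for $0<q<1$, and let $G<\Aut(V)$ be finite. Then $H\mapsto V^H$ is a bijection from the subgroups of $G$ onto the vertex operator subalgebras of $V$ containing $V^G$, with inverse $U\mapsto\Gal(V/U)$. For every subgroup $H$:

(1) $[V:V^H]=o(H)$ and $[V^H:V^G]=[G:H]$.

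(2) $V^H$ is a Galois extension of $V^G$ if and only if $H\lhd G$, and then $\Gal(V^H/V^G)\cong G/H$.
\end{thm}

\begin{proof}
The map is onto by Proposition \ref{inter}(1). Proposition \ref{inter}(2), applied with $U=V$ and with $H$ in place of $G$, gives $\Gal(V/V^H)=H$. This proves the bijection. Part (1) is Corollary \ref{degree}.

For (2), let $N$ be the normalizer of $H$ in $G$. Since $gV^H=V^{gHg^{-1}}$, the bijection shows that $gV^H=V^H$ exactly when $g\in N$. So restriction defines a homomorphism $N\to\Gal(V^H/V^G)$. It has kernel $H$, and it is onto by Proposition \ref{inter}(2). Thus
\begin{equation}\label{NH}
\Gal(V^H/V^G)\cong N/H,
\end{equation}
and the fixed points of this group in $V^H$ form $V^N$.

If $H\lhd G$, the group (\ref{NH}) is $G/H$. Its fixed points are $V^G$, and its order is $[V^H:V^G]$ by (1), so the extension is Galois. Conversely, suppose $V^G=(V^H)^\Gamma$ for some $\Gamma<\Aut(V^H)$. Then $\Gamma$ is a subgroup of (\ref{NH}), so $V^N\subset(V^H)^\Gamma=V^G$. The bijection now gives $N=G$.
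\end{proof}

\begin{rem}{\rm
The converse did not use the inequality in Definition \ref{galois}. Moreover, by (1) and (\ref{NH}), the order of $\Gal(V^H/V^G)$ equals $[V^H:V^G]$ exactly when $H\lhd G$. So the two classical definitions of a Galois extension, by fixed points and by degree, agree for all the extensions $V^H\supset V^G$. This was left open in \cite[Remark 6.11]{DJX}.}
\end{rem}

\begin{thebibliography}{DNRX}

\bibitem[A]{A} E. Artin, {\em Galois Theory}, 2nd ed., Notre Dame Math. Lectures {\bf 2}, 1944.

\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory, {\em Trans. Amer. Math. Soc.} {\bf 365} (2013), 6441--6469. Numbering follows arXiv:1201.2738.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, {\em Internat. Math. Res. Notices} (1996), 913--921.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Modular invariance of trace functions in orbifold theory and generalized moonshine, {\em Comm. Math. Phys.} {\bf 214} (2000), 1--56.

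\bibitem[DM1]{DM1} C. Dong and G. Mason, On quantum Galois theory, {\em Duke Math. J.} {\bf 86} (1997), 305--321.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Quantum Galois theory for compact Lie groups, {\em J. Algebra} {\bf 214} (1999), 92--102.

\bibitem[DNRX]{DNRX} C. Dong, S.-H. Ng, L. Ren and F. Xu, Categorical orbifold theory, arXiv:2611.15630.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, {\em Adv. Math.} {\bf 321} (2017), 1--30.

\bibitem[DRY]{DRY} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993), no. 494.

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, {\em Comm. Math. Phys.} {\bf 238} (2003), 305--331.

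\bibitem[HMT]{HMT} A. Hanaki, M. Miyamoto and D. Tambara, Quantum Galois theory for finite groups, {\em Duke Math. J.} {\bf 97} (1999), 541--544.

\bibitem[Ho]{Ho} R. Howe, Asymptotics of dimensions of invariants for finite groups, {\em J. Algebra} {\bf 122} (1989), 374--379.

\bibitem[La]{La} S. Lang, {\em Algebra}, revised 3rd ed., Springer, 2002.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li, Abelianizing vertex algebras, {\em Comm. Math. Phys.} {\bf 259} (2005), 391--411.

\bibitem[M]{M} S. M\"oller, Orbifold vertex operator algebras and the positivity condition, arXiv:1803.03702.

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

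\end{thebibliography}

\end{document}
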